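# A reflection principle for the asymmetric telegraph process and its exact law between two moving barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinque and Orsingher found the law of the maximum of the asymmetric telegraph process given the number of switches. We prove a reflection principle for arbitrary speeds, arbitrary switching rates and any ordered sequence of straight barriers: the paths that cross the barriers in turn have a density given by a single product. It yields closed formulas for the process between two lines, which need not be parallel, and in particular the joint law of the minimum, the maximum, the position and the number of switches. We also obtain a finite-velocity version of Doob's wedge formula, and a finite determinantal formula for polygonal corridors.

## 1. Introduction

The telegraph process $X$ starts at $0$ and has a direction $\varepsilon\in\{+,-\}$. In direction $\varepsilon$ it moves with velocity $\varepsilon c_\varepsilon$ and reverses at rate $\lambda_\varepsilon$, where $c_\pm,\lambda_\pm>0$. We fix the initial direction $\sigma$, put $c=c_++c_-$, and write $N(t)$ for the number of switches in $[0,t]$.

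### Previous results

*One barrier.* For $\lambda_+=\lambda_-$, Cinque and Orsingher [5] expressed $\mathbb P(\max_{[0,t]}X\le\beta\mid N(t)=n)$ as a binomial sum. For unequal rates, first-passage laws are in [11], and Ratanov [14] found the joint law of the position and one running extremum; see also [6]. A single sloping barrier reduces to a horizontal one by subtracting a drift. Cinque [3] proved a reflection principle for equal speeds.

*Two horizontal barriers, symmetric process.* Singh, Santra and Kundu [15] found the killed density as a Bessel series, without conditioning on $N(t)$. Conditionally on $N(t)$, Cinque [4] gave an integral recursion for the joint law of minimum, maximum and position, and solved it in part of the parameter range. Lattice analogues are in [2, 10].

*Two horizontal barriers, asymmetric process.* The theory of compound Poisson processes gives integral transforms of the exit laws [8, 13]; see also [16]. Marchione and Orsingher [12] recently computed the exit side and the mean exit time.

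### What is new

1. **Theorem 1** is a reflection principle for arbitrary speeds and rates, and any number of lines with different slopes.
2. **Theorem 2** solves the two-barrier problem in closed form for parallel, diverging or converging lines, with or without conditioning on $N(t)$. It is the analogue of Anderson's Brownian formula [1]. The formula of [5] is its first term, and horizontal lines give a complete answer to the problem studied in [4].
3. **Theorem 3** gives the probability of ever leaving a wedge through a given side, the analogue of Doob's formula [7].
4. **Theorem 4** gives the killed density for $n$ switches in a polygonal corridor, as a finite sum without integrals.

I know of no earlier exact formula for the telegraph process between non-parallel lines. No change of drift makes that problem time-homogeneous.

Several classical ideas enter the proofs. Paths are encoded by two increasing sequences, as in Krattenthaler and Mohanty [10]. Tails are exchanged as in Karlin and McGregor [9]. Inclusion–exclusion over alternating crossings follows [1, 7], and Section 5 uses the Cramér–Wald change of measure. The additional ingredient is that the tails are *rescaled* as they are exchanged. This replaces the mirror symmetry, which fails for unequal speeds, as noted in [5].

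## 2. Results for straight barriers

Put $e_j(y)=y^j/j!$ if $j\ge0$ and $y>0$, and $e_j(y)=0$ otherwise.

### Clock coordinates

To a space-time point $(s,x)$ associate
$$u_\varepsilon=\frac{c_{-\varepsilon}s+\varepsilon x}{c},\qquad\text{so that}\qquad s=u_++u_-,\quad x=c_+u_+-c_-u_- .$$
The point $(s,X(s))$ becomes $U(s)=(U_+(s),U_-(s))$, where $U_\varepsilon(s)$ is the time spent in direction $\varepsilon$. Thus $U$ traces a staircase.

Fix $n\ge1$ and $-c_-t<x<c_+t$. From now on $u=(u_+,u_-)$ denotes the coordinates of $(t,x)$, and $\omega=(-1)^n\sigma$ is the final direction.

Consider a path with $n$ switches ending at $u$. At each of its first $n-1$ switches, say from $\varepsilon$ to $-\varepsilon$, record the value of $U_\varepsilon$ and call it an *$\varepsilon$-point*. This gives $\lceil (n-1)/2\rceil$ increasing points in $(0,u_\sigma)$ and $\lfloor (n-1)/2\rfloor$ increasing points in $(0,u_{-\sigma})$. Every such *configuration* determines exactly one path, because the last switch occurs when $U_{-\omega}$ reaches $u_{-\omega}$.

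For an event $E$ determined by the path on $[0,t]$, let $\operatorname{vol}_n(E;u)$ be the Lebesgue measure of the configurations whose path lies in $E$. The empty configuration has measure $1$. Then
$$\mathbb P(E,\ N(t)=n,\ X(t)\in dx)=\lambda_\sigma^{\lceil n/2\rceil}\lambda_{-\sigma}^{\lfloor n/2\rfloor}\,e^{-\lambda_+u_+-\lambda_-u_-}\operatorname{vol}_n(E;u)\,\frac{dx}{c}.\tag{1}$$
Indeed, the factor before $\operatorname{vol}_n$ is the density of the first $n$ flight durations on $\{N(t)=n\}$. The map from these durations to the configuration and $u_{-\omega}$ preserves volume, and $|du_{-\omega}|=dx/c$.

By (1) it suffices to compute volumes, which do not depend on the rates.

### The reflection principle

A *gate* is a sign $\varepsilon$ together with a line $\ell(s)=b+\mu s$, where $-c_-<\mu<c_+$. A point $(s,x)$ is *beyond* the gate if $\varepsilon(x-\ell(s))>0$. For a point with clock coordinates $Z$ this reads $Z_\varepsilon>f(Z_{-\varepsilon})$, where
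$$f(y)=a+ry,\qquad a=\frac{\varepsilon b}{c_\varepsilon-\varepsilon\mu},\qquad r=\frac{c_{-\varepsilon}+\varepsilon\mu}{c_\varepsilon-\varepsilon\mu}>0.\tag{2}$$

A *slalom* on $[0,t]$ is a sequence of gates $(\varepsilon_m,\ell_m)$, $1\le m\le k$, with alternating signs, such that
$$\varepsilon_1\ell_1(0)\ge0,\qquad \varepsilon_m(\ell_m-\ell_{m-1})\ge0\ \text{ on }[0,t]\quad(2\le m\le k).\tag{3}$$
Write $f_m(y)=a_m+r_my$ for the maps (2). Let $E_k$ be the event that there are times $s_1<\dots<s_k\le t$ such that the path is beyond gate $m$ at time $s_m$ for each $m$. The event $E_0$ is certain.

**Theorem 1.** *Suppose that $(t,x)$ is not beyond gate $k$. Put*
$$\theta=\mathbf 1_{\{\omega=\varepsilon_k\}},\qquad \nu=k-1+\theta+\mathbf 1_{\{\sigma\ne\varepsilon_1\}},$$
$$A=f_1\circ\dots\circ f_k(u_{-\varepsilon_k}),\qquad B_m=f_m^{-1}\circ\dots\circ f_k^{-1}(u_{\varepsilon_k}).$$
*If $B_1,\dots,B_k>0$, then*
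$$\operatorname{vol}_n(E_k;u)=\Big(\prod_{m=1}^k r_m^{\,k-m+\theta}\Big)\,e_{(n-1-\nu)/2}(A)\;e_{(n-1+\nu)/2}(B_1).\tag{4}$$
*Otherwise the volume is zero.*

This covers every endpoint. If $(t,x)$ is beyond gate $k$, then it is not beyond gate $k-1$, and $E_k=E_{k-1}$ for paths ending there.

If all $a_m\ge0$, then $B_1>0$ implies that all $B_m>0$. In that case (4) holds without any proviso.

### Two lines

Let
$$\ell_+(s)=\beta+\mu_+s,\qquad \ell_-(s)=-\alpha+\mu_-s,$$
with $\alpha,\beta\ge0$, slopes in $(-c_-,c_+)$, and $\ell_-(t)\le\ell_+(t)$. Let $T=\inf\{s:X(s)\notin[\ell_-(s),\ell_+(s)]\}$.

Write $f_\varepsilon(y)=a_\varepsilon+r_\varepsilon y$ for the map (2) of the gate $(\varepsilon,\ell_\varepsilon)$. Let $E_k^\varepsilon$ be the event $E_k$ for the slalom of length $k$ that alternates between these two gates and **ends** with gate $\varepsilon$.

For $k\ge0$ define the affine maps, each with $k$ alternating factors,
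$$F_k^\varepsilon=\cdots\circ f_\varepsilon\circ f_{-\varepsilon}\circ f_\varepsilon,\qquad \bar F_k^\varepsilon=\cdots\circ f_\varepsilon^{-1}\circ f_{-\varepsilon}^{-1}\circ f_\varepsilon^{-1},$$
and the constants
$$\pi_k^\varepsilon=r_\varepsilon^{\lceil k/2\rceil}r_{-\varepsilon}^{\lfloor k/2\rfloor},\qquad w_k^\varepsilon=r_\varepsilon^{\lceil k/2\rceil(\lceil k/2\rceil-1)}\,r_{-\varepsilon}^{\lfloor k/2\rfloor^2},\qquad \kappa_k^\varepsilon=k-1+\mathbf 1_{\{\sigma=(-1)^k\varepsilon\}}.$$
With $\theta=\mathbf 1_{\{\omega=\varepsilon\}}$ and $\nu=\kappa_k^\varepsilon+\theta$, set
$$K_k^\varepsilon=w_k^\varepsilon(\pi_k^\varepsilon)^\theta\;e_{(n-1-\nu)/2}\big(F_k^\varepsilon(u_{-\varepsilon})\big)\;e_{(n-1+\nu)/2}\big(\bar F_k^\varepsilon(u_\varepsilon)\big).\tag{5}$$
For $k=0$ both signs give the total volume of the configurations, which we denote by $K_0$.

**Theorem 2.**

*(a) For $\ell_-(t)\le x\le\ell_+(t)$,*
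$$\operatorname{vol}_n(T\ge t;u)=K_0+\sum_{k=1}^{n}(-1)^k\,(K_k^++K_k^-).\tag{6}$$

*(b) Let $\widehat K_k^\varepsilon$ be (5) with the product $e_{(n-1-\nu)/2}(A)\,e_{(n-1+\nu)/2}(B)$ replaced by*
$$(B/A)^{\nu/2}\,I_\nu\big(2\sqrt{\lambda_+\lambda_-AB}\big)\quad\text{if }B>0,$$
*and by $0$ otherwise. Here $I_\nu$ is the modified Bessel function. On the event that $T\ge t$, $N(t)\ge1$ and the final direction is $\omega$, the density of $X(t)$ at such $x$ is*
$$\frac{\sqrt{\lambda_\sigma\lambda_{-\omega}}}{c}\,e^{-\lambda_+u_+-\lambda_-u_-}\Big(\widehat K_0+\sum_{k\ge1}(-1)^k(\widehat K_k^++\widehat K_k^-)\Big).$$
*The series converges absolutely. It is a finite sum if the lines do not meet on $[0,t]$.*

*(c) Let $\lambda_+=\lambda_-$. For $k\ge1$ put*
$$y=\frac{t-a_\varepsilon}{1+r_\varepsilon},\qquad A=F_k^\varepsilon(y),\qquad B=\max\{\bar F_{k-1}^{-\varepsilon}(y),0\}.$$
*Then $p_k^\varepsilon:=\mathbb P(E_k^\varepsilon\mid N(t)=n)$ is given by*
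$$p_k^\varepsilon=\frac{w_k^\varepsilon}{t^n}\sum_{\substack{j,g\ge0\\ 2j+g=n-\kappa_k^\varepsilon}}\binom nj A^jB^{n-j}\Big[(\pi_{k-1}^{-\varepsilon})^g+\mathbf 1_{\{g>0\}}(\pi_k^\varepsilon)^g\Big],\tag{7}$$
*and*
$$\mathbb P(T<t,\ \text{exit through }\ell_\varepsilon\mid N(t)=n)=\sum_{k=1}^{n+1}(-1)^{k-1}p_k^\varepsilon.\tag{8}$$

**Corollary (minimum and maximum).** *For $\lambda_+=\lambda_-$, $n\ge1$ and all $\alpha,\beta\ge0$,*
$$\mathbb P\Big(\min_{[0,t]}X\ge-\alpha,\ \max_{[0,t]}X\le\beta\ \Big|\ N(t)=n\Big)=1+\sum_{k=1}^{n+1}(-1)^k(p_k^++p_k^-).$$
*With $b_+=\beta$, $b_-=\alpha$, $L=\alpha+\beta$, $r=c_{-\varepsilon}/c_\varepsilon$ and $y=(c_\varepsilon t-b_\varepsilon)/c$, the quantities in (7) are:*

| $k$ | $A$ | $B$ | $w_k^\varepsilon$ | $\pi_{k-1}^{-\varepsilon}$ | $\pi_k^\varepsilon$ |
|---|---|---|---|---|---|
| $2h+1$ | $t-y+hL/c_\varepsilon$ | $\max\{y-hL/c_{-\varepsilon},0\}$ | $r^h$ | $1$ | $r$ |
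| $2h$ | $y+hL/c_{-\varepsilon}$ | $\max\{t-y-hL/c_\varepsilon,0\}$ | $r^{-h}$ | $r^{-1}$ | $1$ |

This is Theorem 2(c) with $\mu_\pm=0$, in which case $f_{-\varepsilon}\circ f_\varepsilon$ is translation by $L/c_{-\varepsilon}$. For arbitrary rates, (1) and (6) give the joint law of minimum, maximum, position and $N(t)$.

The single term $p_1^+$ is $\mathbb P(\max_{[0,t]}X>\beta\mid N(t)=n)$. For $\beta\le c_+t$, subtracting it from $1=(A+B)^n/t^n$ gives Theorems 2.1, 2.2, 3.1 and 3.2 of [5].

*Example.* Take $c_+=2$, $c_-=1$, $\sigma=+$, $t=\beta=1$, $\alpha=\frac1{10}$ and $n=2$. The corollary gives
$$1-\tfrac7{12}-\tfrac{27}{100}+\tfrac{49}{1800}=\tfrac{313}{1800}.$$
Directly, the first two flight durations must satisfy $s_1\le\frac12$ and $\frac13\le s_2\le\min(2s_1+\frac1{10},\,1-s_1)$. Twice the area of this region is $\frac{313}{1800}$.

### Infinite horizon

Suppose that $\mu_-<\mu_+$ and $\alpha+\beta>0$. Then $q=r_+r_->1$. Put $\gamma_\varepsilon=\lambda_{-\varepsilon}/(r_\varepsilon\lambda_\varepsilon)$. The condition $\gamma_\varepsilon\le1$ says that $\varepsilon(\mu_\varepsilon-\bar v)\ge0$, where $\bar v=(c_+\lambda_--c_-\lambda_+)/(\lambda_++\lambda_-)$ is the mean velocity.

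**Theorem 3.** *If $\gamma_\varepsilon\le1$, then*
$$\mathbb P(T<\infty,\ \text{exit through }\ell_\varepsilon)=\sum_{k\ge1}(-1)^{k-1}\varphi_0\varphi_1\cdots\varphi_{k-1},$$
*where, with $\eta_l=(-1)^l\varepsilon$,*
$$\varphi_l=(\gamma_\varepsilon q^{-l})^{\mathbf 1\{\sigma\ne\eta_l\}}\exp\!\big(-\lambda_\varepsilon\,\pi_l^\varepsilon\,a_{\eta_l}\,(1-\gamma_\varepsilon q^{-l})\big).$$
*If $\gamma_\varepsilon>1$, then $\gamma_{-\varepsilon}<1$ and the two exit probabilities add up to $1$.*

The terms decay doubly exponentially in $k$. For $c_\pm=v$, $\lambda_\pm=v^2$ and the lines $\pm(b+\mu s)$, we have $\varphi_l\to e^{-2b\mu(2l+1)}$ as $v\to\infty$. So the $k$-th product tends to Doob's term $e^{-2b\mu k^2}$.

## 3. Proof of Theorem 1

For $p=(p_+,p_-)\in\mathbb Z^2$ define
$$d_\varepsilon(p)=p_\varepsilon-p_{-\varepsilon}+\mathbf 1_{\{\varepsilon\ne\sigma\}},\qquad\text{so that}\qquad d_+(p)+d_-(p)=1.\tag{9}$$
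A path that has made $p_\eta$ switches out of direction $\eta$, for $\eta=\pm$, has current direction $\varepsilon$ exactly when $d_\varepsilon(p)=0$. Directions are taken to be right-continuous.

Put $\tau_0=0$, and let $\tau_m$ be the infimum of the times $s\ge\tau_{m-1}$ at which the path is beyond gate $m$. By (3) and induction:

- if $\tau_{m-1}<t$, then the path is not beyond gate $m$ at time $\tau_{m-1}$;
- hence, if also $\tau_m<\infty$, the path is on $\ell_m$ at time $\tau_m$ and has direction $\varepsilon_m$.

It follows that $E_k=\{\tau_k<t\}$.

**General configurations.** Let $Z\in(0,\infty)^2$ and $i\in\mathbb Z_{\ge0}^2$. A *$(Z,i)$-configuration* consists of $i_\eta$ increasing $\eta$-points in $(0,Z_\eta)$ for each sign $\eta$. Its staircase starts at the origin in direction $\sigma$, and switches out of direction $\eta$ whenever $U_\eta$ reaches the next $\eta$-point. It is stopped at the first time $\zeta$ at which $U_\eta=Z_\eta$ for some $\eta$. Some points may remain unused.

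Suppose it stops because $U_\varepsilon=Z_\varepsilon$, and let $p$ count the points used. Then $d_\varepsilon(p)=0$, $p_\varepsilon=i_\varepsilon$ and $p_{-\varepsilon}\le i_{-\varepsilon}$. Hence $d_\varepsilon(i)\le0$. By (9) exactly one sign has this property, so
$$d_\varepsilon(i)\le0\quad\Longrightarrow\quad U_\varepsilon(\zeta)=Z_\varepsilon\ \text{ and }\ U_{-\varepsilon}(\zeta)<Z_{-\varepsilon}.\tag{10}$$

Let $G_m(Z,i)$ be the volume of the $(Z,i)$-configurations with $\tau_m<\min(\zeta,t)$. Set $G_m(Z,i)=0$ for all other $(Z,i)\in\mathbb R^2\times\mathbb Z^2$. In particular,
$$G_0(Z,i)=e_{i_+}(Z_+)\,e_{i_-}(Z_-).$$

Fix $m\ge1$ and write $\varepsilon,f,r$ for the data of gate $m$. Define the *reflection* $(Z',i')$ of $(Z,i)$ in this gate by
$$Z'_\varepsilon=f(Z_{-\varepsilon}),\qquad Z'_{-\varepsilon}=f^{-1}(Z_\varepsilon),$$
$$i'_\varepsilon=i_{-\varepsilon}-\mathbf 1_{\{\varepsilon\ne\sigma\}},\qquad i'_{-\varepsilon}=i_\varepsilon+\mathbf 1_{\{\varepsilon\ne\sigma\}}.$$
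The total number of points is unchanged, and $d_\varepsilon(i')=-d_\varepsilon(i)$.

**Lemma 1.** *For all $(Z,i)$ we have $G_m(Z,i)=r^{d_\varepsilon(i)}G_m(Z',i')$.*

*Proof.* Call the points used during $[0,\tau_m]$ the *head*. Its counts $p$ satisfy $d_\varepsilon(p)=0$.

Let $H_p$ be the set of lists of points, with counts $p$, that have the following property: the path that makes these switches and no others has $\tau_m<t$, and has no switch after $\tau_m$. Such a list $h$ determines the point $P=U(\tau_m)$ on $\ell_m$. Neither $H_p$ nor $P$ depends on $(Z,i)$.

A configuration beginning with $h\in H_p$ has $\tau_m<\min(\zeta,t)$ and head $h$ exactly when, for both signs $\eta$, we have $P_\eta<Z_\eta$ and the remaining $\eta$-points lie in $(P_\eta,Z_\eta)$. By Fubini's theorem,
$$G_m(Z,i)=\sum_{p:\,d_\varepsilon(p)=0}\ \int_{H_p}e_{i_\varepsilon-p_\varepsilon}(Z_\varepsilon-P_\varepsilon)\;e_{i_{-\varepsilon}-p_{-\varepsilon}}(Z_{-\varepsilon}-P_{-\varepsilon})\,dh.\tag{11}$$
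This also holds when $Z$ has a nonpositive coordinate or $i$ has a negative one, since both sides then vanish.

Because $P_\varepsilon=f(P_{-\varepsilon})$ and $d_\varepsilon(p)=0$,
$$Z'_\varepsilon-P_\varepsilon=r\,(Z_{-\varepsilon}-P_{-\varepsilon}),\qquad i'_\varepsilon-p_\varepsilon=i_{-\varepsilon}-p_{-\varepsilon},$$
$$Z'_{-\varepsilon}-P_{-\varepsilon}=r^{-1}(Z_\varepsilon-P_\varepsilon),\qquad i'_{-\varepsilon}-p_{-\varepsilon}=i_\varepsilon-p_\varepsilon.$$
So the integrand in (11) equals the integrand for $(Z',i')$ multiplied by $r^{(i_\varepsilon-p_\varepsilon)-(i_{-\varepsilon}-p_{-\varepsilon})}=r^{d_\varepsilon(i)}$. ∎

Let $Q$ be the point of $\ell_m$ with $Q_\varepsilon=Z_\varepsilon$. Then $Q_{-\varepsilon}=Z'_{-\varepsilon}$.

**Lemma 2.** *Suppose that*
$$d_\varepsilon(i)\ge0,\qquad Z\text{ is not beyond gate }m,\qquad Q_++Q_-\le t.\tag{12}$$
*Then $G_m(Z',i')=G_{m-1}(Z',i')$.*

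*Proof.* Take a $(Z',i')$-configuration with $\tau_{m-1}<\min(\zeta,t)$. We must show that $\tau_m<\min(\zeta,t)$.

Since $d_\varepsilon(i')\le0$, (10) and (12) give
$$U_\varepsilon(\zeta)=f(Z_{-\varepsilon})\ge Z_\varepsilon=f(Z'_{-\varepsilon})>f(U_{-\varepsilon}(\zeta)).$$
So the staircase ends beyond gate $m$, and $\tau_m<\zeta$.

The points $U(\tau_m)$ and $Q$ both lie on $\ell_m$, and $U_{-\varepsilon}(\tau_m)<Z'_{-\varepsilon}=Q_{-\varepsilon}$. Since $f$ is increasing, $\tau_m<Q_++Q_-\le t$. ∎

**Iteration.** Let $Z^k=u$, and let $i^k$ count the first $n-1$ switches. Then $d_{-\omega}(i^k)=0$, so $d_{\varepsilon_k}(i^k)=\theta$.

The actual path is the stopped staircase followed by one last flight. If $\zeta\le\tau_k<t$, that flight would leave $\ell_k$ in direction $\varepsilon_k$ and end beyond gate $k$, contrary to the hypothesis. Hence
$$\operatorname{vol}_n(E_k;u)=G_k(Z^k,i^k).$$

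For $m=k,\dots,1$, let $(Z^{m-1},i^{m-1})$ be the reflection of $(Z^m,i^m)$ in gate $m$, and let $Q^m$ be the corresponding point $Q$. By (9), $d_{\varepsilon_{m-1}}(i^{m-1})=1+d_{\varepsilon_m}(i^m)$. Therefore
$$d_{\varepsilon_m}(i^m)=k-m+\theta\ge0.$$
By the definition of the reflection, $Z^{m-1}_{-\varepsilon_m}=B_m$ and $Z^0_{\varepsilon_1}=A$.

Condition (12) holds at stage $k$, because $Q^k\le u$ coordinatewise. Suppose it holds at stage $m$, and that $Z^m$ has positive coordinates. Write $\varepsilon=\varepsilon_m$. The two lemmas give
$$G_m(Z^m,i^m)=r_m^{\,k-m+\theta}\,G_{m-1}(Z^{m-1},i^{m-1}).\tag{13}$$
If $B_m\le0$, the right side vanishes, and the volume is zero as claimed.

If $B_m>0$, then $Z^{m-1}$ has positive coordinates, since $Z^{m-1}_\varepsilon\ge Z^m_\varepsilon$. For $m\ge2$ we check (12) at stage $m-1$. The point $Q^m$ has positive coordinates, so it lies on $\ell_m$ at a time in $(0,t]$. By (3) it is not beyond gate $m-1$, that is,
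$$Q^m_{-\varepsilon}\le f_{m-1}(Q^m_\varepsilon).$$
We have $Z^{m-1}_{-\varepsilon}=Q^m_{-\varepsilon}$ and $Z^{m-1}_\varepsilon\ge Q^m_\varepsilon$. So $Z^{m-1}$ is not beyond gate $m-1$ either. Moreover,
$$Q^{m-1}_{-\varepsilon}=Q^m_{-\varepsilon},\qquad Q^{m-1}_\varepsilon=f_{m-1}^{-1}(Q^m_{-\varepsilon})\le Q^m_\varepsilon .$$
Thus (12) holds at stage $m-1$.

If all $B_m>0$, we may therefore apply (13) down to $G_0(Z^0,i^0)$. The entries of $i^0$ add up to $n-1$. Also $d_{\varepsilon_1}(i^0)=-(k-1+\theta)$, which says that $i^0_{-\varepsilon_1}-i^0_{\varepsilon_1}=\nu$. This gives (4), and shows that its indices are integers. ∎

## 4. Proof of Theorem 2

Follow the path on $[0,t]$. Write the letter $+$ when it is above $\ell_+$ and the letter $-$ when it is below $\ell_-$, and delete repetitions. The result is a finite alternating word.

Let $L_\varepsilon$ be the position of the last letter $\varepsilon$, with $L_\varepsilon=0$ if there is none. Then $E_k^\varepsilon$ occurs exactly when $k\le L_\varepsilon$. Also, $L_\varepsilon$ is odd exactly when the word begins with $\varepsilon$. Hence
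$$\mathbf 1\{T<t,\ \text{exit through }\ell_\varepsilon\}=\sum_{k\ge1}(-1)^{k-1}\mathbf 1_{E_k^\varepsilon}.\tag{14}$$
The event $E_k^\varepsilon$ requires at least $k-1$ switches, so (8) follows.

**(a)** Since $a_\pm\ge0$, Theorem 1 gives $\operatorname{vol}_n(E_k^\varepsilon;u)=K_k^\varepsilon$ whenever $u$ is not beyond gate $\varepsilon$. This vanishes for $k>n$. Sum (14) over $\varepsilon$ and integrate over configurations to obtain (6).

**(b)** Put $\lambda=\sqrt{\lambda_+\lambda_-}$. The product of rates in (1) equals $\sqrt{\lambda_\sigma\lambda_{-\omega}}\,\lambda^{n-1}$. For $A,B>0$, the power series of $I_\nu$ gives
$$\sum_n\lambda^{n-1}e_{(n-1-\nu)/2}(A)\,e_{(n-1+\nu)/2}(B)=(B/A)^{\nu/2}I_\nu\big(2\lambda\sqrt{AB}\big),$$
where $n\ge1$ runs over the parity class fixed by $\omega$.

The double sum over $n$ and $k$ converges absolutely, because $0\le K_k^\varepsilon\le K_0$ and only $k\le n$ contributes. If $\ell_+-\ell_-\ge\Delta>0$ on $[0,t]$, each passage from one line to the other takes time at least $\Delta/c$. The terms with $k>1+ct/\Delta$ then vanish.

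**(c)** For equal rates, (1) becomes
$$\mathbb P(E,\ U_\varepsilon(t)\in du_\varepsilon\mid N(t)=n)=n!\,t^{-n}\operatorname{vol}_n(E;u)\,du_\varepsilon .$$

We first integrate (5), for any $k\ge0$. Put $u_\varepsilon=z$ and $u_{-\varepsilon}=t-z$, with $0<z<t$. Let
$$A(z)=F_k^\varepsilon(t-z),\qquad B(z)=\bar F_k^\varepsilon(z),\qquad \pi=\pi_k^\varepsilon.$$
Then $A>0$, $A'=-\pi$, $B'=1/\pi$ and $B(0)\le0$. For integers $i,i'\ge0$, telescoping gives, away from the zero of $B$,
$$\frac{d}{dz}\sum_{l=0}^{i}\pi^{2l+1}e_{i-l}(A)\,e_{i'+1+l}(B)=e_i(A)\,e_{i'}(B).$$
The sum is continuous in $z$ and vanishes at $z=0$.

Take for $i,i'$ the two indices in (5), and substitute $j=i-l$ and $g=\theta+1+2l$. We obtain
$$\Phi_k^\varepsilon(z):=\int_0^zK_k^\varepsilon\,du_\varepsilon=w_k^\varepsilon\sum_{\substack{j\ge0,\ g\ge1\\2j+g=n-\kappa_k^\varepsilon}}\pi^g\,e_j(A(z))\,e_{n-j}(B(z)).\tag{15}$$
If the first index in (5) is negative, both sides are zero.

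Now let $k\ge1$. If $y\le0$, then $a_\varepsilon\ge t$, so gate $\varepsilon$ cannot be passed by time $t$. In this case $B=0$ and (7) holds.

Otherwise $0<y<t$, and the endpoint is beyond gate $\varepsilon$ exactly when $u_{-\varepsilon}<y$. Such an endpoint is not beyond gate $-\varepsilon$, and for paths ending there $E_k^\varepsilon=E_{k-1}^{-\varepsilon}$. Therefore
$$p_k^\varepsilon=n!\,t^{-n}\big[\Phi_k^\varepsilon(t-y)+\Phi_{k-1}^{-\varepsilon}(y)\big].$$
Since $t-y=f_\varepsilon(y)$, both terms have the same arguments in (15), namely $F_k^\varepsilon(y)$ and $\bar F_{k-1}^{-\varepsilon}(y)$.

The first term is the part of (7) containing $\pi_k^\varepsilon$. In the second, use
$$\kappa_{k-1}^{-\varepsilon}=\kappa_k^\varepsilon-1,\qquad w_{k-1}^{-\varepsilon}\,\pi_{k-1}^{-\varepsilon}=w_k^\varepsilon,$$
and replace $g$ by $g+1$. This gives the other part of (7). ∎

## 5. Proof of Theorem 3

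Let $\mathbb P_\xi$ be the law of the process with rates $\xi=(\xi_+,\xi_-)$. Consider the slalom of length $k$ ending with gate $\varepsilon$. Condition (3) now holds at all times.

Suppose that gate $m$ has sign $\eta$ and map $f(y)=a+ry$. Put
$$\xi'_\eta=\xi_{-\eta}/r,\qquad \xi'_{-\eta}=r\xi_\eta,\qquad \gamma=\frac{\xi_{-\eta}}{r\xi_\eta}.$$
Decomposing according to the head, as in Lemma 1 but with $t=\infty$, gives
$$\mathbb P_\xi(\tau_m<\infty)=\sum_{p:\,d_\eta(p)=0}\int_{H_p}\xi_+^{p_+}\xi_-^{p_-}\,e^{-\xi_+P_+-\xi_-P_-}\,dh.$$
Here $p_{-\eta}-p_\eta=\mathbf 1_{\{\sigma\ne\eta\}}$ and $P_\eta=a+rP_{-\eta}$. So the ratio of the integrands for $\xi$ and $\xi'$ is constant, and
$$\mathbb P_\xi(\tau_m<\infty)=\gamma^{\mathbf 1\{\sigma\ne\eta\}}\,e^{-a\xi_\eta(1-\gamma)}\;\mathbb P_{\xi'}(\tau_m<\infty).\tag{16}$$

Under $\mathbb P_{\xi'}$, the increments of $U_\eta-rU_{-\eta}$ over successive pairs of flights are i.i.d. and nondegenerate, with mean $(\gamma^{-1}-1)/\xi_\eta$. If $\gamma\le1$, this random walk has limit superior $+\infty$ almost surely. We may then replace $\tau_m$ by $\tau_{m-1}$ on the right of (16).

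Start with $m=k$ and $\xi=(\lambda_+,\lambda_-)$, so that $\gamma=\gamma_\varepsilon\le1$. Passing to the preceding gate, with the new rates $\xi'$, multiplies the rate in the gate's direction by $r$ and divides $\gamma$ by $q$. After $l$ steps these two quantities are $\lambda_\varepsilon\pi_l^\varepsilon$ and $\gamma_\varepsilon q^{-l}\le1$. Hence
$$\mathbb P(\tau_k<\infty)=\varphi_0\cdots\varphi_{k-1}.$$

All $\varphi_l$ are at most $1$. Since $\pi_l^\varepsilon\to\infty$ and one of $a_\pm$ is positive, $\varphi_l\to0$ along at least one parity class. So the products are summable. Take expectations in (14) and let $t\to\infty$; dominated convergence gives the formula.

Finally, $\gamma_+\gamma_-=1/q<1$, so $\gamma_\varepsilon>1$ implies $\gamma_{-\varepsilon}<1$. In that case $U_\varepsilon-r_\varepsilon U_{-\varepsilon}$ has positive drift, and $T<\infty$ almost surely. ∎

## 6. Polygonal corridors

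Let $g_-<g_+$ be continuous and piecewise linear on $[0,t]$, with finitely many pieces and slopes in $[-c_-,c_+]$. Assume that $g_-(0)<0<g_+(0)$ and $g_-(t)<x<g_+(t)$.

For example, take positive numbers $\alpha_j,\beta_j$, times $t_j\le t$, and
$$g_+(s)=\min_j\big(\beta_j+c_+\max(s-t_j,0)\big),\qquad g_-(s)=-\min_j\big(\alpha_j+c_-\max(s-t_j,0)\big).$$
Staying in this corridor means that $-\alpha_j<\min_{[0,t_j]}X$ and $\max_{[0,t_j]}X<\beta_j$ for every $j$. So the theorem below includes the joint law of both running extrema at any finite set of times.

### Statement

Let $\Gamma_\varepsilon$ be the part of the graph of $g_\varepsilon$, in clock coordinates, that lies in $[0,u_+]\times[0,u_-]$. Both coordinates are nondecreasing along it.

Choose finitely many *cut points* on each axis $[0,u_\varepsilon]$, including its endpoints, so that each $\Gamma_\varepsilon$ is a union of vertices, edges and cell diagonals of the resulting grid. The cut points divide the axes into intervals. Draw an arrow $J\to J'$ if $J$ is on axis $-\varepsilon$, $J'$ is on axis $\varepsilon$, and $\Gamma_\varepsilon$ contains the diagonal of the cell with sides $J$ and $J'$.

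**Lemma 3.** *Such a grid exists. The arrows partition the intervals into chains $J_1\to\dots\to J_h$, with $h\ge1$.*

A *filling* assigns an integer $n_J\ge0$ to each interval, with total $\lceil (n-1)/2\rceil$ on axis $\sigma$ and total $\lfloor (n-1)/2\rfloor$ on axis $-\sigma$. For a grid vertex $P$, let $p_\eta(P)$ be the sum of the $n_J$ over the intervals of axis $\eta$ below $P_\eta$. The filling is *admissible* if, for both signs $\varepsilon$, we have $d_\varepsilon(p(P))\ge1$ at every grid vertex $P\in\Gamma_\varepsilon$.

Given a filling and a chain, put
$$o_l=\#\{2\le j\le l: J_j\text{ is on axis }-\sigma\},\qquad z_l=o_l+\sum_{J\text{ below }J_l\text{ on its axis}}n_J .$$

**Theorem 4.** *With the convention $1/j!=0$ for $j<0$,*
$$\operatorname{vol}_n\big(g_-<X<g_+\text{ on }[0,t];\,u\big)=\sum_{\text{admissible fillings}}\ \prod_J|J|^{n_J}\prod_{\text{chains}}\det\left[\frac1{(z_l+n_{J_l}-z_m)!}\right]_{l,m=1}^{h}.$$

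By (1), this gives the killed density for arbitrary rates.

### Proof of Lemma 3

Define a partial map $\Psi$ on the disjoint union of the two axes. Set $\Psi(P_{-\varepsilon})=P_\varepsilon$ whenever $P$ is interior to a segment of $\Gamma_\varepsilon$ that is not parallel to an axis. By monotonicity, $\Psi$ is well defined and injective.

Two consecutive applications of $\Psi$ involve points $P\in\Gamma_\varepsilon$ and $P'\in\Gamma_{-\varepsilon}$ with $P_\varepsilon=P'_\varepsilon$. Along the line on which the $\varepsilon$-coordinate has this value, the function $\varepsilon(x-g_{-\varepsilon}(s))$ has time derivative in $[-c,0]$. It is at least $\Delta:=\min(g_+-g_-)>0$ at $P$, and it is zero at $P'$. So $P'$ is later than $P$ by at least $\Delta/c$. Hence all orbits of $\Psi$ are finite, and none is a cycle.

Take as cut points the ends of the axes and the coordinates of the corners and endpoints of $\Gamma_\pm$, together with their forward and backward orbits. On each oblique segment, $\Psi$ matches the cut points of the two projections. The segment is therefore a union of cell diagonals. The other segments are unions of edges.

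By monotonicity, each interval has at most one incoming and one outgoing arrow. A cycle of arrows would produce a point to which $\Psi$ can be applied indefinitely, which is impossible. ∎

### Proof of Theorem 4

For a configuration and any point $P$ of the rectangle, let $p_\eta(P)$ be the number of $\eta$-points that are at most $P_\eta$. We claim that, for almost every configuration,
$$\text{the path avoids the graph of }g_\varepsilon\iff d_\varepsilon(p(P))\ge1\ \text{ for all }P\in\Gamma_\varepsilon.\tag{17}$$

*Suppose the path avoids the graph.* Let $P\in\Gamma_\varepsilon$ have time $s$. Let $Q=U(s)$, and let $\tilde p$ count the switches in $[0,s]$. Then $Q_\varepsilon<P_\varepsilon\le u_\varepsilon$ and $0\le P_{-\varepsilon}<Q_{-\varepsilon}$. Consequently
$$p_\varepsilon(P)\ge\tilde p_\varepsilon,\qquad p_{-\varepsilon}(P)\le\tilde p_{-\varepsilon}.$$
If the direction at time $s$ is $-\varepsilon$, then $d_\varepsilon(\tilde p)=1$. If it is $\varepsilon$, then $d_\varepsilon(\tilde p)=0$, but the second inequality is strict, because the latest switch out of $-\varepsilon$ occurred at clock value $Q_{-\varepsilon}$. In both cases $d_\varepsilon(p(P))\ge1$.

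*Suppose the path meets the graph,* for the first time at $P$. It arrives in direction $\varepsilon$, since $\varepsilon(X-g_\varepsilon)$ cannot increase in direction $-\varepsilon$. So the counts $\tilde p$ of the earlier switches satisfy $d_\varepsilon(\tilde p)=0$.

Since $\varepsilon(g_\varepsilon(t)-x)>0$, we have $P_{-\varepsilon}<u_{-\varepsilon}$. Hence $p_{-\varepsilon}(P)=\tilde p_{-\varepsilon}$.

The value $P_{-\varepsilon}$ is either $0$ or a $(-\varepsilon)$-point, and $P$ is the first point of the graph with this coordinate. Thus the $(-\varepsilon)$-points leave only finitely many possible values for $P_\varepsilon$. Outside a null set, none of these is an $\varepsilon$-point. Then $p_\varepsilon(P)\le\tilde p_\varepsilon$, so $d_\varepsilon(p(P))\le0$. This proves (17).

Now discard the null set of configurations with a point at a cut point. Classify the others by their filling, where $n_J$ is the number of points in $J$.

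At grid vertices, the condition in (17) is admissibility. Along a grid edge, $d_\varepsilon(p(P))$ is monotone, so edges impose nothing further. Only the diagonals remain, and they involve distinct variables for distinct chains. The volume therefore factorizes over the chains.

In a given chain, rescale each $J_l$ increasingly and affinely onto $(0,1)$. This contributes the factor $\prod_l|J_l|^{n_{J_l}}$. Let $W_l(v)$ be $z_l$ plus the number of rescaled points of $J_l$ in $(0,v]$. On the diagonal belonging to $J_l\to J_{l+1}$, the choice of the offsets $o_l$ gives
$$d_\varepsilon(p(P))=W_{l+1}(v)-W_l(v).$$
So the remaining condition is $W_1<\dots<W_h$ on $[0,1]$. By admissibility it holds at $v=0$ and $v=1$.

The Karlin–McGregor theorem [9] states the following. Let independent rate-one Poisson processes start at integers $z_1<\dots<z_h$. The probability that they are at $z_1'<\dots<z_h'$ at time $1$, without having met, is $\det\big[e^{-1}/(z_l'-z_m)!\big]$.

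The jump times of these processes have constant density $e^{-h}$. Taking $z'_l=z_l+n_{J_l}$, the volume for the chain is therefore the determinant in the theorem. Multiplying over chains and summing over admissible fillings completes the proof. ∎
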